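\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\Airy}{\mathrm{Airy}}
\newcommand{\Gam}{\mathrm{Gamma}}

\title{The Singular Values of the Gaussian $\beta$-Ensembles\\
and Dyson's Superposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of the singular values of the Gaussian
$\beta$-ensemble for every $\beta>0$ and every order: the multivariate
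Laplace transform of their squares is an explicit product. The same
product, with one exponent changed, describes a Laguerre ensemble of
index $2\beta$ with every level doubled, and a Laguerre ensemble of
index $\beta/2$. For $\beta=1/k$ this gives a matrix model in which the
singular values arise from the antisymmetric ensemble of index $2\beta$
by $k$ borderings. In the bulk limit, two independent $\Sine_\beta$
processes can then be coupled with a $\Sine_{2\beta}$ process so that,
on all intervals at once, the number of superposed points differs from
twice the number of $\Sine_{2\beta}$ points by at most $k$. The case
$k=1$ is the superposition theorem of Dyson and Gunson. The decimation
theorem of Mehta and Dyson is likewise the first member of an infinite
family. No Pfaffian or determinantal structure is used.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of singular values of the Gaussian
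$\beta$-ensemble and what it reveals about relations between different
values of $\beta$. The ensemble of order $n$ has the density
\[
 \mathrm{const}\cdot\prod_{i=1}^n e^{-\lambda_i^2/2}
 \prod_{i<j}|\lambda_i-\lambda_j|^\beta ,
\]
and its singular values $\sigma_1\geq\dots\geq\sigma_n$ are the numbers
$|\lambda_i|$.

For $\beta=1$, three ways of discarding every other level are known to
produce another classical ensemble. Applied to one spectrum, it gives
$\beta=4$ (Mehta and Dyson \cite{MD}). Applied to the union of two
independent spectra, it gives $\beta=2$ (conjectured by Dyson
\cite{Dy} and proved by Gunson \cite{Gu}). Applied to the singular
values, it gives the antisymmetric Gaussian ensemble with $\beta=2$
(Bornemann and La\,Croix \cite{BL}). These results hold for other
classical weights as well \cite{FR01,FR05,BF}, and Forrester \cite{Fo}
extended the first to a relation between $\beta=2/r$ and $\beta=2r$.
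The other two rest on the factorization of a sum of Vandermonde
determinants, which is not available for general powers of the
Vandermonde. For $\beta=2$ there is a different decomposition of the
singular values \cite{EL}. We know of no earlier description of them
for general $\beta$ other than the defining sum over $2^n$ signs.

The \emph{first} result supplies one. Put $\theta=\beta/2$ and
$n=2m+\mu$ with $\mu\in\{0,1\}$. Let $\LE_N(b,a)$ be the Laguerre
ensemble of index $b$, with density proportional to
$\prod_i x_i^{a-1}e^{-x_i}\prod_{i<j}|x_i-x_j|^b$ on $(0,\infty)^N$.
We compare three random vectors in $[0,\infty)^n$:
\begin{align*}
 y^A&=(s_1^2,s_1^2,\dots,s_m^2,s_m^2)\ \text{followed by $\mu$ zeros},
   &&(s_j^2)\sim\LE_m\big(2\beta,(2\mu+1)\theta\big),\\
 y^G&=(\sigma_1^2,\dots,\sigma_n^2),\\
 y^L&=(2x_1,\dots,2x_n),
   &&(x_j)\sim\LE_n\big(\beta/2,(1+\theta)/2\big).
\end{align*}
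The $s_j$ form the antisymmetric Gaussian ensemble of index $2\beta$ of
Dumitriu and Forrester \cite{DF}. Let $J_n$ be the multivariate Bessel
function with parameter $\theta$, recalled in
Section~\ref{sec:bessel}, and define the transform
\[
 \widehat y(z)=\E J_n(y;-z),\qquad z\in[0,\infty)^n .
\]
For $\beta=1,2,4$ this is the Laplace transform of an invariant random
matrix with spectrum $y$.

\begin{theorem}\label{thm:law}
For all $\beta>0$ and $n\geq1$, each of the vectors $y=y^A,y^G,y^L$ has
the transform
\begin{equation}\label{eq:law}
 \widehat y(z)=\prod_{i<j}(1+z_i+z_j)^{-\theta}\,
 \prod_{i=1}^n(1+2z_i)^{-\gamma},
\end{equation}
with $\gamma=0$, $\gamma=1/2$ and $\gamma=(1+\theta)/2$, respectively.
The transform determines the law.
\end{theorem}

Products of this shape occur in the Littlewood identities for Macdonald
polynomials \cite{Mac,RW} and in the measures built from them
\cite{BBC}. In the Schur case, their link with decimation goes back to
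\cite{BR,FR05}. We obtain the formula for $y^L$ as a limit of one of
Macdonald's identities. The formulae for $y^G$ and $y^A$ come from a
recursion for the square of a tridiagonal matrix
(Section~\ref{sec:law}).

The \emph{second} result turns \eqref{eq:law} into matrix models
(Section~\ref{sec:models}). To \emph{border} a vector
$y\in[0,\infty)^n$ is to replace it by the squared singular values of
the $n\times(n+1)$ matrix
\[
 \big(\xi\;\;\diag(\sqrt{y_1},\dots,\sqrt{y_n})\big),
\]
where the column $\xi$ has independent $\chi_\beta$ entries, drawn
afresh each time.

\begin{theorem}\label{thm:model}
Let $k\geq1$ be an integer. Bordering $y^A$ a total of $k$ times gives a
vector with the law of
\begin{itemize}
\item[\rm(a)] $y^G$, if $\beta=1/k$;
\item[\rm(b)] $y^L$, if $\beta/2=1/(2k-1)$.
\end{itemize}
\end{theorem}

One bordering leaves one copy of each double level in place. So for
$k=1$ part (a) is the theorem of \cite{BL}, and part (b) is the Laguerre
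form \cite{FR01} of the Mehta--Dyson theorem.

The \emph{third} result concerns the scaling limits
(Section~\ref{sec:limits}). The two ends of a Gaussian spectrum become
independent as $n\to\infty$, so that passing to singular values becomes
a superposition. Let $\Sine_b$ be the bulk limit of index $b$
\cite{VV}, scaled to have density one unless stated otherwise. We
identify a point process with its counting measure.

\begin{theorem}\label{thm:sine}
Let $k\geq1$ be an integer. In each of the following cases the processes
can be coupled so that, almost surely, the inequality holds for all
bounded intervals $I$.
\begin{itemize}
\item[\rm(a)] For $b=1/k$, two independent $\Sine_b$ processes
$N_1,N_2$ and a $\Sine_{2b}$ process $N$:
\[ |N_1(I)+N_2(I)-2N(I)|\leq k. \]
\item[\rm(b)] For $b=1/(2k-1)$, a $\Sine_b$ process $N_1$ of density two
and a $\Sine_{4b}$ process $N$:
\[ |N_1(I)-2N(I)|\leq k. \]
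\item[\rm(c)] For $b=4k$, two independent $\Sine_b$ processes $N_1,N_2$
and a $\Sine_{b/2}$ process $N$ of density two:
\[ |N_1(I)+N_2(I)-N(I)|\leq 2. \]
\end{itemize}
\end{theorem}

The bounds are deterministic, although each count has fluctuations that
grow with the length of $I$. For $k=1$, the inequality in (a) forces
each point of $N$ to be a point of $N_1+N_2$, with exactly one further
point of $N_1+N_2$ between neighbours. This is the Dyson--Gunson theorem
in the bulk. In the same way, (b) contains the Mehta--Dyson theorem.

Theorem~\ref{thm:law} holds for all $\beta$, but we obtain couplings
only for the listed values. For the others we do not know whether a
bounded coupling exists, and we do not claim that the bounds are optimal
for $k>1$.

\paragraph{Notation.} Spectra are listed in decreasing order, and $|y|$
is the sum of the entries of $y$. A $\Gam(a)$ variable has density
proportional to $x^{a-1}e^{-x}$, so $\chi_\beta^2$ is twice a
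$\Gam(\theta)$ variable. A prime on a vector $\xi$ or $e_1$ denotes the
transpose.

\section{Bessel Functions, Corners and Borders}\label{sec:bessel}

This section records how the transform responds to deleting a row and
column, and to a rank-one perturbation. Both rules are known in various
forms, see \cite{GK}, \cite[App.~C]{FR05} and \cite{Sun}. We derive the
versions we need from three results of Okounkov and Olshanski
\cite{OO}.

Let $P_\kappa$ be the monic Jack polynomial with parameter
$\theta=1/\alpha$. It is homogeneous, has nonnegative coefficients and
is unchanged when zero variables are appended. Put
$(t)_\kappa=\prod_i\prod_{j=0}^{\kappa_i-1}(t-(i-1)\theta+j)$. The Bessel
function is the entire function \cite[Eq.~(4.2)]{OO}
\begin{equation}\label{eq:series}
 J_n(y;z)=\sum_{\kappa}\frac{c_\kappa}{(n\theta)_\kappa}
 P_\kappa(y)P_\kappa(z),
\end{equation}
summed over partitions with at most $n$ parts, with constants
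$c_\kappa>0$ that do not depend on $n$. It is also a limit
\cite[Eq.~(4.1)]{OO}: if $L\to\infty$ and $\kappa/L\to y$, then
\begin{equation}\label{eq:limit}
 \frac{P_\kappa(1+z_1/L,\dots,1+z_n/L)}{P_\kappa(1,\dots,1)}
 \longrightarrow J_n(y;z).
\end{equation}
The convergence is locally uniform in $z$. Indeed, the left side is
bounded in modulus by $\exp(\max_i|z_i|\,|\kappa|/L)$, and its Taylor
coefficients converge by the binomial formula
\cite[Eqs.~(3.2), (2.3)]{OO}. In particular $1+z_i/L$ may be replaced by
$e^{z_i/L}$. For $y\geq0$ and real $z,t$ this gives
\begin{equation}\label{eq:shift}
 J_n(y;z_1+t,\dots,z_n+t)=e^{t|y|}J_n(y;z),\qquad
 0\leq J_n(y;z)\leq e^{|y|\max_i z_i}.
\end{equation}

The \emph{corner} $y^-\in\R^{n-1}$ of $y\in\R^n$ is the vector of roots
of the polynomial
\begin{equation}\label{eq:corner}
 \prod_{i=1}^n(t-y_i)\cdot\sum_{i=1}^n\frac{w_i}{t-y_i},
\end{equation}
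where $w$ has the Dirichlet law with all parameters equal to $\theta$.
Independent $\Gam(\theta)$ weights give the same roots in law. For
distinct $y_i$, the corner has the Dixon--Anderson density \cite{FR05},
and the third result \cite[Sect.~6]{OO} reads
\begin{equation}\label{eq:eigen}
 \E P_\kappa(y^-)=
 \frac{((n-1)\theta)_\kappa}{(n\theta)_\kappa}P_\kappa(y)
\end{equation}
for $\kappa$ with fewer than $n$ parts. By continuity it holds for all
$y$.

\begin{lemma}\label{lem:unique}
The law of a random spectrum $y\geq0$ with $\E e^{\epsilon|y|}<\infty$
for some $\epsilon>0$ is determined, among such laws, by $\widehat y$.
\end{lemma}

\begin{proof}
For small $z\geq0$, the series \eqref{eq:series} for $J_n(y;-z)$ is
dominated termwise by that for $J_n(y;z)$, which is integrable by
\eqref{eq:shift}. Since the $P_\kappa$ form a basis of the symmetric
polynomials, $\widehat y$ determines all symmetric moments of $y$.
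These are the moments of a uniformly random rearrangement of $y$, and
the exponential moment makes the moment problem determinate.
\end{proof}

\begin{lemma}\label{lem:corner}
For fixed $y\in[0,\infty)^n$, with $\tilde z=(z_1,\dots,z_{n-1})$,
\[
 J_n(y;-z)=\E\Big[e^{-z_n(|y|-|y^-|)}J_{n-1}(y^-;-\tilde z)\Big].
\]
\end{lemma}

\begin{proof}
For $z_n=0$, apply \eqref{eq:eigen} to each term of \eqref{eq:series}.
The general case reduces to this one by subtracting $z_n$ from all
$z_i$ and using \eqref{eq:shift} on both sides.
\end{proof}

For $c>0$, let $B_cy$ be the spectrum of $\diag(y)+\xi\xi'$, where
$\xi_i^2=cg_i$ with independent $\Gam(\theta)$ variables $g_i$. Its
entries are the roots of
\begin{equation}\label{eq:secular}
 \prod_{i=1}^n(t-y_i)\cdot\Big(1-c\sum_{i=1}^n\frac{g_i}{t-y_i}\Big).
\end{equation}
The bordering of Theorem~\ref{thm:model} is $B_2$.

\begin{lemma}\label{lem:border}
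For fixed $y,z\in[0,\infty)^n$,
\[
 \E J_n(B_cy;-z)=J_n(y;-z)\prod_{i=1}^n(1+cz_i)^{-\theta}.
\]
\end{lemma}

\begin{proof}
We realize $B_c$ as a limit of corners. Take an integer $N$ so large
that $L=cN\theta$ exceeds all $y_i$, and append $N$ copies of $L$ to
$y$. By \eqref{eq:corner}, the corner of this vector consists of $N-1$
copies of $L$ and the vector $u\in[0,L]^n$ of roots of
\[
 \prod_{i=1}^n(t-y_i)\cdot
 \Big(1-\frac{L-t}{g}\sum_{i=1}^n\frac{g_i}{t-y_i}\Big),
\]
where $g$ is a sum of $N$ further independent $\Gam(\theta)$ variables.
As $N\to\infty$ we have $L/g\to c$. Hence this polynomial of degree $n$
tends to \eqref{eq:secular}, and $u\to B_cy$ almost surely.

Taking corners commutes with the affine map $t\mapsto1-t/L$, which sends
the appended entries to zero. For $\kappa$ with at most $n$ parts,
\eqref{eq:eigen} in dimension $n+N$ therefore gives
\[
 \E P_\kappa(1-u/L)=P_\kappa(1-y/L)\prod_{i=1}^n\prod_{j=0}^{\kappa_i-1}
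 \frac{(N+n-i)\theta+j}{(N+n-i+1)\theta+j}.
\]
By symmetry we may assume that $z$ is decreasing, and we choose
$\kappa_i=\lfloor Lz_i\rfloor$. Since
$\Gamma(t+\theta)/\Gamma(t)\sim t^\theta$, the product over $j$ is
asymptotic to $(N\theta/(N\theta+\kappa_i))^\theta$ and tends to
$(1+cz_i)^{-\theta}$. After division by $P_\kappa(1,\dots,1)$, the
variable under the expectation lies in $[0,1]$. The assertion follows
from \eqref{eq:limit} and bounded convergence, because
$J_n(z;-y)=J_n(y;-z)$ by \eqref{eq:series}.
\end{proof}

\section{Joint Law of the Singular Values}\label{sec:law}

We now prove Theorem~\ref{thm:law}. In all three cases $|y|$ has an
exponential moment, so the last assertion is Lemma~\ref{lem:unique}.

\subsection*{The Gaussian and the Antisymmetric Ensemble}

Let
\begin{equation}\label{eq:tri}
 T_n=\begin{pmatrix}
 a_n&b_{n-1}\\ b_{n-1}&a_{n-1}&\ddots\\ &\ddots&\ddots&b_1\\ &&b_1&a_1
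 \end{pmatrix}
 =\begin{pmatrix}a_n&b_{n-1}e_1'\\ b_{n-1}e_1&T_{n-1}\end{pmatrix},
\end{equation}
with independent entries and $b_j^2\sim\Gam(j\theta)$. We treat two
cases together: in case $G$ the $a_j$ are standard normal, and in case
$A$ they are zero. Let $y^{(n)}$ be the spectrum of $T_n^2$.

In case $G$, the eigenvalues of $T_n$ form the Gaussian
$\beta$-ensemble. The weights of its spectral measure at $e_1$ are
independent of them and Dirichlet with parameters $\theta$ \cite{DE}.

In case $A$, a diagonal unitary matrix conjugates $T_n$ to $i$ times the
antisymmetric tridiagonal matrix of \cite{DF} with index $2\beta$. By
\cite[Thms.~1.1, 1.2 and Sect.~4]{DF}, the eigenvalues are $\pm s_j$
together with $\mu$ zeros. The spectral weights at $e_1$ are independent
of them and Dirichlet, with parameter $2\theta$ for each pair $\pm s_j$
and $\theta$ for zero.

Thus $y^{(n)}$ has the law of $y^G$ or $y^A$. Dirichlet parameters add
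when weights are merged, so in both cases the following holds.
\begin{itemize}
\item[$(*)$] Given $y^{(n)}$, the spectral measure of $T_n^2$ at $e_1$
has the law of $\sum_i w_i\delta_{y_i^{(n)}}$, where $w$ is Dirichlet
with all $n$ parameters equal to $\theta$.
\end{itemize}

Squaring \eqref{eq:tri} gives
\begin{equation}\label{eq:square}
 T_n^2=\begin{pmatrix}a_n^2+b_{n-1}^2&*\\ *&S\end{pmatrix},\qquad
 S=T_{n-1}^2+b_{n-1}^2e_1e_1' .
\end{equation}
We describe the spectrum $v$ of $S$ in two ways.

First, by Cramer's rule, $\det(t-S)/\det(t-T_n^2)$ is the Stieltjes
transform of the measure in $(*)$. So $v$ is a corner of $y^{(n)}$, and
$|y^{(n)}|-|v|=a_n^2+b_{n-1}^2$. Since $a_n$ is independent of
$(b_{n-1},S)$, Lemma~\ref{lem:corner} yields
\begin{equation}\label{eq:step}
 \E J_n(y^{(n)};-z)=\E e^{-z_na_n^2}\cdot
 \E\Big[e^{-z_nb_{n-1}^2}J_{n-1}(v;-\tilde z)\Big].
\end{equation}
The first factor is $(1+2z_n)^{-\gamma}$, with $\gamma=1/2$ in case $G$
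and $\gamma=0$ in case $A$.

Second, $S$ is a rank-one perturbation of $T_{n-1}^2$. Apply $(*)$ to
$T_{n-1}$. As $b_{n-1}^2$ is an independent $\Gam((n-1)\theta)$
variable, the products $g_i=b_{n-1}^2w_i$ are independent
$\Gam(\theta)$ variables, independent also of $y^{(n-1)}$. By
\eqref{eq:secular}, the pair $(v,b_{n-1}^2)$ has the law of
$(B_1y^{(n-1)},\sum_i g_i)$.

Multiplying the density of the $g_i$ by $e^{-z_n\sum_i g_i}$ rescales
them by $c=1/(1+z_n)$ and contributes the factor $c^{(n-1)\theta}$. By
Lemma~\ref{lem:border}, the second factor in \eqref{eq:step} is
therefore
\[
 c^{(n-1)\theta}\,\E J_{n-1}(B_cy^{(n-1)};-\tilde z)
 =\E J_{n-1}(y^{(n-1)};-\tilde z)\prod_{i<n}(1+z_i+z_n)^{-\theta}.
\]
For $n=1$ the transform is $\E e^{-z_1a_1^2}$. Induction on $n$ proves
\eqref{eq:law} for $y^G$ and $y^A$.

\begin{remark}
For $\beta=1$ there is a shorter argument. Let $G$ and $A$ be the
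symmetric and antisymmetric parts of a standard Gaussian matrix, and
let $\xi$ be an independent standard normal vector. The matrices $G^2$
and $\xi\xi'-A^2$ are both invariant under orthogonal conjugation, and
their diagonals visibly have the same joint law. Hence they have the
same Laplace transform and the same law. This reproves the bordered
model of \cite{BL}.

For general $\beta$, the right side of \eqref{eq:law} with $\gamma=1/2$
is the Laplace transform of the sums $a_i^2+\sum_{j\neq i}g_{ij}$, where
the $g_{ij}=g_{ji}$ are independent $\Gam(\theta)$ variables. These
would be the squared row norms of a Gaussian matrix with
$\beta$-dimensional off-diagonal entries, in the heuristic sense of
Edelman \cite{Ed}.
\end{remark}

\subsection*{The Laguerre Ensemble}

Write $a$ and $l$ for the arm and leg length of a cell of $\kappa$, and
put
\[
 h_\kappa=\prod_{\text{cells with $a$ odd}}
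 \frac{a+\theta l+\theta}{a+\theta l+1}.
\]
The Jack case of Macdonald's identity for partitions with even parts
\cite[Ch.~VI, Sect.~7, Ex.~4]{Mac} states that, for $0\leq x_i<1$,
\begin{equation}\label{eq:littlewood}
 \sum_{\kappa\text{ even}}h_\kappa P_\kappa(x_1,\dots,x_n)
 =\prod_i(1-x_i^2)^{-(1+\theta)/2}\prod_{i<j}(1-x_ix_j)^{-\theta}.
\end{equation}
Draw an even partition with at most $n$ parts with probability
proportional to $h_\kappa P_\kappa(1,\dots,1)e^{-|\kappa|/(2L)}$. Put
$x_i=e^{-(1/2+z_i)/L}$ in \eqref{eq:littlewood} and divide by the same
identity at $z=0$. This shows that
\[
 \E\frac{P_\kappa(e^{-z_1/L},\dots,e^{-z_n/L})}{P_\kappa(1,\dots,1)}
\]
tends, as $L\to\infty$, to the right side of \eqref{eq:law} with
$\gamma=(1+\theta)/2$. The ratio lies in $[0,1]$. By \eqref{eq:limit} it
remains to show that $\kappa/L$ converges in law to $y^L$.

By \cite[Eq.~(6.4)]{OO},
\[
 P_\kappa(1,\dots,1)=\mathrm{const}\cdot\prod_{i<j}
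 \frac{\Gamma(\kappa_i-\kappa_j+(j-i+1)\theta)}
      {\Gamma(\kappa_i-\kappa_j+(j-i)\theta)} .
\]
Each factor is $O((1+\kappa_i-\kappa_j)^\theta)$, and is asymptotic to
$(\kappa_i-\kappa_j)^\theta$ when the difference is large. Each factor
of $h_\kappa$ is positive and equals $1+(\theta-1)/a+O(a^{-2})$,
uniformly in $l<n$. So row $i$ contributes
$O((1+\kappa_i)^{(\theta-1)/2})$ to $h_\kappa$. In that row $l=0$
whenever $a<\kappa_i-\kappa_{i+1}$. If this difference tends to
infinity, the contribution is thus asymptotic to
$C\kappa_i^{(\theta-1)/2}$, where $C>0$ depends only on $\theta$.

Since $(\theta-1)/2>-1$, dominated convergence applies to the resulting
Riemann sums. The limit of $\kappa/L$ has density proportional to
\[
 \prod_iy_i^{(\theta-1)/2}e^{-y_i/2}\prod_{i<j}(y_i-y_j)^\theta ,
\]
which is the law of $y^L$. This completes the proof of
Theorem~\ref{thm:law}. \qed

\section{Bordered Matrix Models and Gap Probabilities}\label{sec:models}

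\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Lemma~\ref{lem:border} with $c=2$, each bordering raises the exponent
$\gamma$ in \eqref{eq:law} by $\theta$. It adds an independent $\chi^2$
variable to $|y|$, so an exponential moment is retained. Starting from
$y^A$, we arrive at $\gamma=k\theta$. This equals $1/2$ if $\beta=1/k$,
and it equals $(1+\theta)/2$ if $\theta=1/(2k-1)$.
Lemma~\ref{lem:unique} finishes the proof.
\end{proof}

A positive rank-one perturbation raises the number of eigenvalues above
any level by zero or one. In both cases of Theorem~\ref{thm:model} we
thus have a coupling of $y=y^G$ or $y=y^L$ with the $s_j$ such that
\begin{equation}\label{eq:count}
 0\leq\#\{j:y_j>t\}-2\,\#\{j:s_j^2>t\}\leq k
 \qquad\text{for all }t\geq0 .
\end{equation}
Equivalently, $y_j\geq y_j^A$ for all $j$ and $y_j\leq y^A_{j-k}$ for
$j>k$. In case (a) we extend the coupling to the eigenvalues $\lambda_j$
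by sampling their signs conditionally on $\sigma$.

\begin{corollary}\label{cor:gap}
Let $\beta=1/k$. Let $N_G(s)$ count the $\lambda_i$ in $[-s,s]$ and let
$N_A(s)$ count the $s_i$ in $(0,s]$. In the coupling above,
\begin{equation}\label{eq:centre}
 0\leq 2N_A(s)+\mu-N_G(s)\leq k\qquad\text{for all }s>0.
\end{equation}
In particular, for $j=0,1,2,\dots$,
\[
 \Prob\big(N_G(s)\leq2j+\mu+1-k\big)\leq\Prob\big(N_A(s)\leq j\big)
 \leq\Prob\big(N_G(s)\leq2j+\mu\big).
\]
\end{corollary}

\begin{proof}
At $t=s^2$ the two counts in \eqref{eq:count} are $n-N_G(s)$ and
$m-N_A(s)$. This gives \eqref{eq:centre}, and the inequalities between
probabilities follow because $N_A(s)$ is an integer.
\end{proof}

For $k=1$ the two bounds agree, and taking differences in $j$ gives the
gap probability formula of \cite{BL}.

\begin{remark}
The decimation identity of \cite{BL} itself does not extend to any other
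$\beta$. Already for $n=2$, as $\epsilon\to0$, the probability
$\Prob(\sigma_2\leq\epsilon)$ has order $\epsilon$, whereas
$\Prob(s_1\leq\epsilon)$ has order $\epsilon^\beta$. What extends is the
bordered model behind it.
\end{remark}

\section{Superposition and Decimation in the Scaling Limits}
\label{sec:limits}

We first take \eqref{eq:count} to the soft edge and then move from the
edge into the bulk. Let $\Airy_b$ be the negative of the spectrum of the
stochastic Airy operator
\[
 -\frac{d^2}{dx^2}+x+\frac{2}{\sqrt b}\,\frac{dW}{dx}
\]
on the half-line with a Dirichlet condition, where $W$ is a standard
Brownian motion. Ram\'irez, Rider and Vir\'ag
\cite[Thms.~1.1, 1.4]{RRV} proved that it is the limit, for any fixed
number of largest points, of
\begin{equation}\label{eq:rrv}
 n^{1/6}\Big(\frac{\lambda_j}{\sqrt\theta}-2\sqrt n\Big)\quad(b=\beta),
 \qquad\text{and of}\qquad
 \frac{2x_j/b-4N}{2^{4/3}N^{1/3}}\quad\big(x\sim\LE_N(b,a)\big),
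\end{equation}
with $a>0$ fixed. Their proof also gives the joint limit at both ends of
the spectrum.

\begin{lemma}\label{lem:ends}
Under the first scaling in \eqref{eq:rrv}, the largest points of
$\{\lambda_j\}$ and of $\{-\lambda_j\}$ converge jointly to two
independent $\Airy_\beta$ processes.
\end{lemma}

\begin{proof}
Conjugation by $\diag((-1)^j)$ turns $-T_n$ into the matrix
\eqref{eq:tri} with the same $b_j$ and with $a_j$ replaced by $-a_j$.
In the setting of \cite[Sects.~5, 6]{RRV}, the integrated potentials of
these two matrices are $V_n-U_n$ and $V_n+U_n$, where
\[
 U_n(x)=\frac{n^{-1/6}}{\sqrt\theta}\sum_{1\leq j\leq xn^{1/3}}a_{n+1-j},
 \qquad
 V_n(x)=\frac{2n^{-1/6}}{\sqrt\theta}\sum_{1\leq j\leq xn^{1/3}}
 \big(\sqrt{n\theta}-b_{n-j}\big).
\]
It is shown there that $U_n\to W_1/\sqrt\theta$ and
$V_n\to x^2/2+W_2/\sqrt\theta$ in law, with standard Brownian motions
$W_1,W_2$. It is also shown that the potentials obey certain growth
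bounds with tight random constants. These bounds apply to both of our
matrices, which have the same law. Since $U_n$ and $V_n$ are
independent, so are $W_1$ and $W_2$.

Along subsequences, Skorokhod's theorem makes both potentials and both
constants converge almost surely. The deterministic convergence result
of \cite[Sect.~5]{RRV} then gives convergence of the extreme eigenvalues
of each matrix to those of its limit operator. The two limits are
stochastic Airy operators driven by $(W_2-W_1)/\sqrt2$ and
$(W_2+W_1)/\sqrt2$, and these Brownian motions are independent.
\end{proof}

For a point process $M$ that is bounded above, write $M(t)$ for the
number of its points in $(t,\infty)$.

\begin{theorem}\label{thm:airy}
In each of the following cases there is a coupling in which, almost
surely, the inequalities hold for all real $t$.
\begin{itemize}
\item[\rm(a)] For $b=1/k$, independent $M_1,M_2\sim\Airy_b$ and
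$M\sim\Airy_{2b}$:
\[ 0\leq M_1(t)+M_2(t)-2M(t)\leq k. \]
\item[\rm(b)] For $b=1/(2k-1)$, $M_1\sim2^{-2/3}\Airy_b$ and
$M\sim\Airy_{4b}$:
\[ 0\leq M_1(t)-2M(t)\leq k. \]
\item[\rm(c)] For $b=4k$, independent $M_1,M_2\sim\Airy_b$ and
$M\sim2^{-2/3}\Airy_{b/2}$:
\[ -1\leq M_1(t)+M_2(t)-M(t)\leq 1. \]
\end{itemize}
\end{theorem}

\begin{proof}
Apply the increasing map $y\mapsto(y-4\theta n)/(4\theta n^{1/3})$ to all
points in \eqref{eq:count}. By \eqref{eq:rrv}, the $s_j^2$ converge to
$\Airy_{2\beta}$ and the $y_j^L$ converge to $2^{-2/3}\Airy_{\beta/2}$.
By Lemma~\ref{lem:ends}, the squares of the positive and of the negative
$\lambda_j$ converge jointly to two independent copies of
$\Airy_\beta$.

The couplings are tight because their marginals converge. The
inequalities $y_j^A\leq y_j\leq y_{j-k}^A$ are closed conditions on the
ordered points, so they hold in any subsequential limit. This proves
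(a), with $b=\beta$, and (b), with $b=\beta/2$.

For (c) we use Forrester's decimation theorem \cite[Thm.~2]{Fo}. Take
the Gaussian ensemble of index $2/r$, order $rN+r-1$ and weight
$e^{-x^2}$. The theorem says that its levels number $r,2r,\dots$ from
the top form the Gaussian ensemble of index $2r$, order $N$ and weight
$e^{-rx^2}$. By \eqref{eq:rrv}, keeping every $r$-th point of
$\Airy_{2/r}$ therefore gives $r^{2/3}\Airy_{2r}$.

In the coupling (a), keep every $2k$-th point of $M_1$ and of $M_2$, and
every $k$-th point of $M$. After scaling by $(2k)^{-2/3}$, the three
processes have the laws required in (c), and the first two are still
independent. From $2M\leq M_1+M_2\leq2M+k$ we get, at each $t$,
\[
 \Big\lfloor\frac Mk\Big\rfloor-1
 \leq\Big\lfloor\frac{M_1+M_2}{2k}\Big\rfloor-1
 \leq\Big\lfloor\frac{M_1}{2k}\Big\rfloor
    +\Big\lfloor\frac{M_2}{2k}\Big\rfloor
 \leq\Big\lfloor\frac{M_1+M_2}{2k}\Big\rfloor
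 \leq\Big\lfloor\frac Mk\Big\rfloor+1 .
\]
This is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Subtracting the inequalities of Theorem~\ref{thm:airy} at two values of
$t$ shows that the Airy processes satisfy the bounds of
Theorem~\ref{thm:sine} on every interval $(t_1,t_2]$. Apply the map
$t\mapsto\sqrt R\,(t+R)/\pi$ to all of them and let $R\to\infty$. By
Valk\'o and Vir\'ag \cite[Cor.~3]{VV}, the image of $\Airy_b$ converges
in law to $\Sine_b$. The same result at $2^{2/3}R$ shows that the image
of $2^{-2/3}\Airy_b$ converges to $\Sine_b$ with density two.

The couplings are again tight. Take a subsequential limit, realized as
an almost sure vague limit. It has the required marginals, and in (a)
and (c) its first two components are independent. The counts converge on
every bounded interval whose endpoints avoid the limiting points, so the
bounds hold on those intervals. By local finiteness, every bounded
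interval has the same counts as one of them.
\end{proof}

\end{document}
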